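\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oK}{\overline{K}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Chain polynomials of distributive lattices]
{Chain polynomials of distributive lattices are asymptotically 100\,\% unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_i$ count the chains of length $i$ in the proper part of a distributive
lattice of length $d+1$, and let $\mu$ be the average length of these chains.
We show that, for an absolute constant $C$,
$$c_0<\ldots<c_{\lfloor\mu-C\sqrt d\rfloor}\quad\mbox{ and }\quad
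c_{\lceil\mu+C\sqrt d\rceil}>\ldots>c_{d-1},$$
and that the sequence changes direction at most $C$ times. The proportion of the
conjectured unimodality inequalities that are known thereby rises from 75\,\%
to $1-O(d^{-1/2})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a finite distributive lattice of length $d+1$, and let $c_i$ be the
number of chains with $i+1$ elements in $L\setminus\{0,1\}$. Neggers \cite{Ne}
conjectured that the {\em chain polynomial} $\sum_i c_it^i$ has only real zeros.
Stembridge \cite{Ste} disproved this, following Br\"and\'en's counterexample
\cite{Bra1} to Stanley's more general conjecture. The weaker assertion that
$c_0,\ldots,c_{d-1}$ is {\em unimodal} has remained open. Bj\"orner and Farley
\cite{BF} proved three quarters of it:
\begin{equation}\label{BF}
c_0<\ldots<c_{\lfloor(d-1)/2\rfloor}\quad\mbox{ and }\quad
c_{\lfloor3(d-1)/4\rfloor}>\ldots>c_{d-1}.
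\end{equation}
Inequalities of the same shape hold for simplicial polytopes \cite{Bj} and for
$f^*$-vectors of lattice polytopes \cite{BDHV}, and in both settings unimodality
can fail. More is known about chain polynomials, or the associated
$h$-polynomials, when the poset of join-irreducibles is series-parallel
\cite{Wa}, graded \cite{RW,Bra2}, of width two \cite{AJ,BJ} or a zigzag
\cite{To}. We know of no improvement of (\ref{BF}) that applies to all
distributive lattices.

In this paper the undecided range, of length about $d/4$, is reduced to one of
length $O(\sqrt d)$. Its position has to depend on $L$, since the peak lies near
$d/2$ for a chain and near $d/\log4$ for a Boolean lattice.

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following holds for every
distributive lattice of length $d+1\ge4$, with $\mu=\sum ic_i/\sum c_i$.
\begin{enumerate}
\item[(i)] $c_0<\ldots<c_{\lfloor\mu-C\sqrt d\rfloor}$ and
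$c_{\lceil\mu+C\sqrt d\rceil}>\ldots>c_{d-1}$.
\item[(ii)] At most $C$ indices $1\le i\le d-2$ satisfy
$(c_i-c_{i-1})(c_{i+1}-c_i)\le0$. In particular, the number of local maxima is
bounded.
\end{enumerate}
\end{thm}

A string of inequalities whose last or first index is out of range is read as
empty. The theorem does not give full unimodality. The constant is effective but
large, so for small $d$ the bounds (\ref{BF}) remain the better ones.

The proof rests on showing that the length of a random multichain of $L$ has
variance $O(d)$. Propositions \ref{window} and \ref{turns} derive the theorem
from this bound. The bound itself is obtained by computing one quantity in two
ways, using the logarithm of the zeta function of $L$ (Propositions \ref{deriv}
and \ref{euler}). Proposition \ref{compare} is a standard correlation inequality,
of a kind applied to order-preserving maps by Shepp \cite{She} and by Chan, Pak
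and Panova \cite{CPP}. The logarithm of the zeta function has been used to study
order polynomials in \cite{SWZ}, and the Lie series for it is classical. The
variance bound, and the estimates in Propositions \ref{step}, \ref{grow} and
\ref{deriv} that lead to it, appear to be new.

\section{Some inequalities for chain numbers}

Background on posets can be found in \cite[Ch.~3]{St}. Write $L$ as the lattice
of order ideals of a poset $(P,\prec)$ on $\{1,\ldots,n\}$, where $n=d+1$ and
$x\prec y$ implies $x<y$. Let $e_k$ be the number of order-preserving surjections
$P\to[k]$, so that $c_i=e_{i+2}$. Let $\Omega(m)$ be the number of all
order-preserving maps $P\to[m]$, and let $h(z)=\sum_{i=0}^dh_iz^i$ count the
linear extensions of $P$ by descents. Then
\begin{gather}
\Omega(m)=\sum_ke_k\binom mk=\sum_ih_i\binom{m+d-i}{n},\label{omega}\\
Z:=\sum_{m\ge1}\Omega(m)z^m=\frac{z\,h(z)}{(1-z)^{n+1}},\label{Z}\\
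F(s):=\sum_je_{n-j}s^j=\sum_{a=0}^dh_{d-a}(1+s)^a.\label{F}
\end{gather}
Besides (\ref{BF}) we need two known results. The first is that
\begin{equation}\label{top}
h_i\ge h_{d-i}\ge0\quad\mbox{for }0\le i\le d/2.
\end{equation}
See \cite[Propositions 4 and 5]{BF}; for Boolean $L$ this is the symmetry of the
Eulerian numbers. The second is the log-concavity of $\Omega$, due to Brenti
\cite{Bre} (see also \cite{CPP}):
\begin{equation}\label{lc}
z_m:=\Omega(m-1)/\Omega(m)\ \mbox{ is nondecreasing for }m\ge1.
\end{equation}

Throughout, $z=e^{-\lambda}$ with $2/3\le\lambda\le5/7$. This range has $z=1/2$
in its interior. Let $M$ be a random variable with $\Prob(M=m)=\Omega(m)z^m/Z$,
and let $\oM$ be its mean. Then $d\oM/d\lambda=-\Var M$. In the two propositions
of this section we assume, for some constant $V\ge1$, that
\begin{equation}\label{V}
\Var M\le Vn\quad\mbox{for all }\lambda\in[2/3,5/7].
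\end{equation}
Implied constants in this section depend only on $V$.

Let $K$ be a random variable with $\Prob(K=k)=e_k/F(1)$ and mean $\oK$. By
(\ref{F}) and (\ref{top}), $n/2\le\oK\le3n/4+1$. For $z=1/2$, the joint law
proportional to $e_k\binom mk2^{-m}$ has marginals $K$ and $M$, and
$\E(M\mid K)=2K+1$. Hence
\begin{equation}\label{KM}
\oM=2\oK+1\ \mbox{ at }z=1/2,\qquad \Var K\le Vn.
\end{equation}

We repeatedly use the following fact about an integer random variable with mean
$\nu$ and variance at most $\sigma^2$, where $\sigma\ge1$:
\begin{equation}\label{cheb}
\begin{array}{l}
\mbox{\em its mass function is not nondecreasing on }[\nu-2\sigma,\nu+7\sigma],\\
\mbox{\em and not nonincreasing on }[\nu-7\sigma,\nu+2\sigma].
\end{array}
\end{equation}
Indeed, $(\nu-2\sigma,\nu+2\sigma)$ carries mass at least $3/4$ by Chebyshev's
inequality. Each of the two adjacent closed intervals of length $5\sigma$
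contains at least as many integers, and carries mass at most $1/4$.

\begin{prop}\label{window}
There is a constant $C_1$, depending only on $V$, such that $e_{k-1}<e_k$ for
$3\le k\le\oK-C_1\sqrt n$, and $e_{k-1}>e_k$ for $\oK+C_1\sqrt n\le k\le n$.
\end{prop}

\begin{proof}
By enlarging $C_1$ we may suppose that $n$ is large, and by (\ref{BF}) that
$n/2\le k\le3n/4+2$. We begin with three observations.

(a) Put $q_l=e_{l-1}/e_l$. By (\ref{F}), the number $j+(j+1)q_{n-j}$ is the mean
of $a$ under the weights $h_{d-a}\binom aj$. Passing from $j$ to $j+1$ multiplies
these weights by an increasing function of $a$, so the mean does not decrease.
Thus $(n-l+1)q_l-l$ is nonincreasing in $l$. As $n-l+1\ge n/5$ for
$l\le k+10\sqrt n$, we get
\begin{align*}
q_k\ge1&\ \Longrightarrow\ q_l\ge1-100/\sqrt n
&&\mbox{for }k-10\sqrt n\le l\le k,\\
q_k\le1&\ \Longrightarrow\ q_l\le1+100/\sqrt n
&&\mbox{for }k\le l\le k+10\sqrt n.
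\end{align*}

(b) There is an $R=O(1)$ such that
\begin{align*}
z_m&<\tfrac12-120/\sqrt n&&\mbox{for }1\le m\le2\oK-R\sqrt n,\\
z_m&>\tfrac12+120/\sqrt n&&\mbox{for }m\ge2\oK+R\sqrt n.
\end{align*}
To see this, take $z=\frac12\pm120/\sqrt n$. Then $\oM=2\oK+O(\sqrt n)$ by
(\ref{V}) and (\ref{KM}). By (\ref{lc}), the mass function of $M$ is
nondecreasing up to $m$ if $z_m\le z$, and nonincreasing from $m$ on if
$z_m\ge z$. Now apply (\ref{cheb}).

(c) Let $K_m$ be the number of values taken by a uniformly random
order-preserving map $P\to[m]$, and let $\kappa_m$ be its mean. A given value is
omitted with probability $z_m$, and two given values are omitted with probability
$z_mz_{m-1}\le z_m^2$. Hence
$$\kappa_m=m(1-z_m),\qquad\kappa_{m+1}\le\kappa_m+1,\qquad\Var K_m\le m/4.$$
Also $\kappa_1=1$, and $\kappa_{4n}\ge4n/5$ because (\ref{omega}) gives
$z_m\le m/(m+n)$. Finally, for $2\le l\le\min(m,n)$,
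\begin{equation}\label{ratio}
\frac{\Prob(K_m=l-1)}{\Prob(K_m=l)}=\frac{l\,q_l}{m-l+1}.
\end{equation}

Take $C_1\ge R$. Suppose first that $k\le\oK-C_1\sqrt n$ and $q_k\ge1$. For
$m_1=\lfloor2k-200\sqrt n\rfloor$, (b) gives $\kappa_{m_1}\ge k$. So the least $m$
with $\kappa_m\ge k-2\sqrt n-1$ satisfies $m\le m_1$ and $\kappa_m<k-2\sqrt n$.
For $k-10\sqrt n\le l\le k$, either $l>m$ and $\Prob(K_m=l)=0$, or the ratio
(\ref{ratio}) is at least
$$\Bigl(1-\frac{100}{\sqrt n}\Bigr)\frac{k-10\sqrt n}{k-189\sqrt n}>1.$$
The mass function of $K_m$ is therefore nonincreasing on $[k-10\sqrt n,k]$. This
contradicts (\ref{cheb}) with $\sigma=\sqrt n$.

Suppose next that $k\ge\oK+C_1\sqrt n$ and $q_k\le1$. For
$m_1=\lceil2k+200\sqrt n\rceil$, (b) gives $\kappa_{m_1}\le k$. So the largest
$m\le4n$ with $\kappa_m\le k+2\sqrt n+1$ satisfies $m_1\le m<4n$ and
$\kappa_m>k+2\sqrt n$. For $k\le l\le k+10\sqrt n$ the ratio (\ref{ratio}) is at
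most
$$\Bigl(1+\frac{100}{\sqrt n}\Bigr)\frac{k+10\sqrt n}{k+190\sqrt n}<1,$$
which again contradicts (\ref{cheb}).
\end{proof}

\begin{prop}\label{turns}
The number of $k$ with $3\le k<n$ and $(e_k-e_{k-1})(e_{k+1}-e_k)\le0$ is $O(1)$.
\end{prop}

\begin{proof}
The entire function
$$g(x)=\frac1{2\pi}\int_{-\pi}^{\pi}(e^{-\ii\phi}-1)\,F(e^{\ii\phi})\,
e^{-\ii x\phi}\,d\phi$$
is real on the real axis, and $g(j)=e_{n-j-1}-e_{n-j}$ for all integers $j$. Each
$k$ in question gives a zero of $g$ in $[n-k-1,n-k]$, and each zero arises from
at most two values of $k$. By Proposition \ref{window} these zeros lie within
$O(\sqrt n)$ of $n-\oK$.

For $|\phi|\le\pi$ put $r=\max(1,2\cos(\phi/2))$, so that
$r/2\le e^{-\phi^2/16}$. By (\ref{F}) and (\ref{top}),
$$|F(e^{\ii\phi})|\le2\sum_{a\ge d/2}h_{d-a}r^a\le2F(1)e^{-d\phi^2/32}.$$
Since $|y\phi|\le d\phi^2/64+16y^2/d$, it follows that
\begin{equation}\label{gup}
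|g(x+\ii y)|\le21F(1)\,d^{-1}e^{16y^2/d}\qquad(x,y\mbox{ real}).
\end{equation}

Let $\sigma=\sqrt{Vn}$. By (\ref{KM}), some $k$ within $2\sigma$ of $\oK$ has
$e_k\ge3F(1)/(20\sigma)$. One of the next $\lfloor20\sigma\rfloor$ terms is at
most $F(1)/(19\sigma)$. Hence $|g(j_0)|\ge F(1)/(210\sigma^2)$ for some integer
$j_0=n-\oK+O(\sqrt n)$.

Our zeros lie in a disc about $j_0$ of radius $\rho=O(\sqrt n)$. By Jensen's
formula their number is at most
$\log_2\bigl(\max_{|x-j_0|=2\rho}|g(x)|/|g(j_0)|\bigr)$, and this is $O(1)$ by
(\ref{gup}).
\end{proof}

\section{On random order-preserving maps}

Let $\hat P$ be $P$ with a new bottom $\hat0$ and a new top $\hat1$. Give an
order-preserving map $f:\hat P\to\mathbb Z$ the weight $z^{M(f)}$, where
$M(f)=f(\hat1)-f(\hat0)+1$. A {\em box} is a nonempty set of such maps defined by
bounds $a\le f\le b$, where $a,b:\hat P\to\mathbb Z\cup\{\pm\infty\}$ and $a=b$ at
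one element at least. The weights make each box a probability space. If one value
is prescribed and nothing else, the total weight is $Z$ and $M(f)$ is distributed
as $M$.

\begin{prop}\label{compare}
Let $\E$ and $\E'$ be the expectations on boxes with bounds $a,b$ and $a',b'$,
where $a\le a'$ and $b\le b'$. Then $\E\varphi\le\E'\varphi$ for every increasing
function $\varphi(f)$ of at most linear growth. If also $a'\le a+1$ and
$b'\le b+1$, then $\E'f(y)\le\E f(y)+1$ for all $y\in\hat P$.
\end{prop}

\begin{proof}
The four functions theorem \cite{AD} says that nonnegative functions on a finite
distributive lattice with
$\alpha_1(f)\alpha_2(g)\le\alpha_3(f\vee g)\alpha_4(f\wedge g)$ satisfy
$\sum\alpha_1\sum\alpha_2\le\sum\alpha_3\sum\alpha_4$. Restrict to maps with
$|f|\le N$, and add a constant to make $\varphi\ge0$. Let $\alpha_4$ and
$\alpha_2$ be the weights on the first and second box, extended by zero, and put
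$\alpha_1=\varphi\alpha_4$, $\alpha_3=\varphi\alpha_2$. The hypothesis holds
because $M(f)+M(g)=M(f\vee g)+M(f\wedge g)$. Letting $N\to\infty$ gives the first
claim. For the second, compare the second box with the translate of the first by
$1$.
\end{proof}

For any finite poset $Q$ let $Z_Q$ be the series (\ref{Z}) formed from $Q$, with
$Z_\emptyset=z/(1-z)$. Reversing the order of $Q$ does not change $Z_Q$.

\begin{prop}\label{ideals}
With $B$ ranging over the nonempty ideals of $Q$, and $x$ over its minimal
elements,
$$\sum_BZ_{Q\setminus B}\le1.05\,Z_Q\quad\mbox{ and }\quad
\sum_xZ_{Q\setminus x}\le0.9\,Z_Q.$$
\end{prop}

\begin{proof}
Sort the maps $Q\to[m]$, $m\ge2$, by the preimage of $1$. This gives
$Z_Q+\sum_BZ_{Q\setminus B}\le Z_Q/z$, and $1/z<2.05$.

Now work in the box $f(\hat0)=0$ for $Q\ne\emptyset$. For a set $B$ of minimal
elements, $Z_{Q\setminus B}/Z_Q$ is the probability that $f$ vanishes on $B$. By
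Proposition \ref{compare} it is at least $\prod_{x\in B}p_x$, where
$p_x=Z_{Q\setminus x}/Z_Q$. Hence $\prod_x(1+p_x)\le1/z$. The probability that
$f>0$ on all of $Q$ is $z$, so $p_x\le1-z<0.52$, and thus
$\log(1+p_x)\ge0.8\,p_x$. Therefore $\sum p_x\le\lambda/0.8<0.9$.
\end{proof}

Call $S\subseteq P$ {\em convex} if it is nonempty and contains every element
lying between two of its elements. For convex $S$ let $X_S$ be the box in which
$f=0$ on $S$, and $f(y)\le-1$ whenever $y\in\hat P\setminus S$ lies below an
element of $S$. Let $Y(S)$ be its total weight and $\oM(S)$ the mean of $M(f)$ on
it. Sorting the maps by $I=\{y\in P:f(y)<0\}$ gives
\begin{equation}\label{Y}
Y(S)=\sum_IZ_I\,Z_{P\setminus(I\cup S)},\qquad
\oM(S)=-\frac{d}{d\lambda}\log Y(S).
\end{equation}
The sum is over the ideals $I$ disjoint from $S$ for which $I\cup S$ is an ideal.
In particular, $Y(S)$ and $\oM(S)$ do not change when the order of $P$ is
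reversed.

Say that $x\in P\setminus S$ {\em extends} $S$ if $S\cup x$ is convex and $x$ is
comparable to an element of $S$. It does so either {\em upwards} or
{\em downwards}, according as it lies above or below such an element.

\begin{prop}\label{step}
For $x\in P$ we have $Y(\{x\})\le Z$ and $|\oM(\{x\})-\oM|\le1$. For convex $S$,
$$\sum_{x\ \mathrm{extends}\ S}Y(S\cup x)\,\bigl|\oM(S\cup x)-\oM(S)\bigr|
\le30\,Y(S).$$
\end{prop}

\begin{proof}
The box $X_{\{x\}}$ arises from the box $f(x)=0$ by lowering some upper bounds
from $0$ to $-1$. By Proposition \ref{compare}, this lowers each of $\E f(\hat0)$
and $\E f(\hat1)$ by an amount in $[0,1]$. The first statement follows.

For the second it suffices, by duality, to treat the set $A$ of upward extensions
and obtain the constant $15$. Convexity shows that $A$ is an antichain, and that
no element of $A$ lies below an element of $S$. We work in $X_S$, where $f\ge0$
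on $A$. Let $x_1<\ldots<x_N$ be the elements of $A$ at which $f$ vanishes, and
let $U$ be either $f(\hat0)$ or $f(\hat1)$.

For $j\ge0$, the condition that $N\ge j$ with prescribed $x_1,\ldots,x_j$ defines
a box $\mathcal B$. The further condition $N=j$ defines a box $\mathcal B_0$,
obtained by raising some lower bounds from $0$ to $1$. Given $f\in\mathcal B$,
add $1$ to $f(y)$ for each $y\in\hat P$ that has $f(y)\ge0$ and is not weakly
below an element of $S\cup\{x_1,\ldots,x_j\}$. These $y$ form a filter, which is
recovered as the set where the new map is positive. So we have an injection
$\mathcal B\to\mathcal B_0$ that multiplies weights by $z$. Thus
$\Prob(N=j\mid\mathcal B)\ge z$, and consequently
\begin{equation}\label{geom}
\Prob(N\ge j)\le(1-z)^j,\qquad\E(N\mid\mathcal B)\le j-1+1/z.
\end{equation}

For $j\le N$ put $H_j=\E(U\mid\mathcal B_0)$, a function of $x_1,\ldots,x_j$.
Proposition \ref{compare} gives $H_0\ge H_1\ge\ldots\ge H_N$ and
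$\E(H_N\mid\mathcal B)=\E(U\mid\mathcal B)\ge H_j-1$. Hence
$$\E\bigl[(H_j-H_{j+1})1_{N>j}\bigr]\le\E\bigl[(H_j-H_N)1_{N\ge j}\bigr]
\le(1-z)^j.$$
We have $\E U\le H_0$, and $H_j-H_{j+1}$ is determined by $x_1,\ldots,x_{j+1}$.
So (\ref{geom}), applied with $j+1$, yields
$$-\Cov(U,N)\le\E\bigl[(H_0-H_N)N\bigr]\le\sum_{j\ge0}(j+1/z)(1-z)^j
=\frac{2-z}{z^2}.$$

For $x\in A$, the box $X_{S\cup x}$ arises from $X_S\cap\{f(x)=0\}$ by lowering
some upper bounds from $0$ to $-1$. Therefore
$$0\le\E U-\E(U\mid X_{S\cup x})\le\E U-\E(U\mid f(x)=0)+1.$$
Multiply by $Y(S\cup x)/Y(S)\le\Prob(f(x)=0)$ and sum over $A$:
$$\sum_{x\in A}\frac{Y(S\cup x)}{Y(S)}\bigl|\E U-\E(U\mid X_{S\cup x})\bigr|
\le-\Cov(U,N)+\E N\le\frac{2-z}{z^2}+\frac{1-z}z.$$
The right side is less than $7.5$. Adding the bounds for the two choices of $U$
completes the proof.
\end{proof}

\section{On the logarithm of the zeta function}

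We now work in the incidence algebra of $L$. For $S\subseteq P$ let
$\chi_S(I,J)=1$ if $I\subseteq J$ and $J\setminus I=S$, and let $\chi_S(I,J)=0$
otherwise. Thus $\chi_\emptyset$ is the identity, and for $S\ne\emptyset$ we have
$\chi_S\ne0$ exactly when $S$ is convex. The product $\chi_S\chi_{S'}$ equals
$\chi_{S\cup S'}$ if no element of $S'$ is weakly below an element of $S$, and is
zero otherwise. It follows that the zeta function is
$$\zeta=(1+\chi_1)\cdots(1+\chi_n)=e^{\chi_1}\cdots e^{\chi_n},$$
and that for convex $S$
\begin{equation}\label{comm}
[\chi_S,\chi_x]=\begin{cases}
\chi_{S\cup x}&\mbox{if $x$ extends $S$ upwards,}\\
-\chi_{S\cup x}&\mbox{if $x$ extends $S$ downwards,}\\
0&\mbox{otherwise.}\end{cases}
\end{equation}
Put $G=\sum_{m\ge1}z^m\zeta^m$, so that $G(I,J)=Z_{J\setminus I}$, and define
$$\tau(X)=(GXG)(\emptyset,P).$$
By (\ref{Y}), $\tau(\chi_S)=Y(S)$ for convex $S$. We shall compute
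$\tau(\log\zeta)$ in two ways. Here $\log\zeta$ is a finite series in the
nilpotent element $\zeta-1$.

All words below have distinct letters from $P$, and a word also stands for its
set of letters. A word $v=v_1\cdots v_k$, possibly empty, {\em grows from} a
convex set $S$ if each $v_j$ extends $S\cup\{v_1,\ldots,v_{j-1}\}$. For
$0\le\theta\le1$ put
$$\omega(v)=\theta^{\des v}(1-\theta)^{\asc v},$$
where $\des$ and $\asc$ count descents and ascents.

\begin{prop}\label{grow}
For convex $S$ and every $\theta\in[0,1]$,
$$\sum_{v\ \mathrm{grows\ from}\ S}\omega(v)\,Y(S\cup v)\le34\,Y(S).$$
\end{prop}

\begin{proof}
Suppose that $\theta\le1/2$, and put $u=1-2\theta$ and $\gamma=0.9+0.15u$.
Proposition \ref{ideals} and its dual give the entrywise inequalities
$$\sum_{B\ne\emptyset}u^{|B|-1}\chi_BG\le\gamma G,\qquad
\sum_{A\ne\emptyset}u^{|A|-1}G\chi_A\le\gamma G.$$
An increasing word $v$ growing from $S$ is determined by the sets $A$ and $B$ of
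its letters that extend downwards and upwards, and
$\chi_{S\cup v}=\chi_A\chi_S\chi_B$. Summing over the nonempty increasing words
that grow from $S$, we get
\begin{equation}\label{run}
\sum_vu^{|v|-1}Y(S\cup v)\le\beta\,Y(S),\qquad\beta=2\gamma+u\gamma^2<3.3.
\end{equation}
Moreover,
$$\theta\beta=\gamma(1-u)(1+u\gamma/2)\le(0.9+0.15u)(1-0.475u)\le0.9.$$

Since $1-\theta=\theta+u$, for any nonempty word $v$ the weight $\omega(v)$ is the
sum of $\theta^{r-1}u^{|v|-r}$ over all factorizations of $v$ into $r\ge1$
nonempty increasing words. Apply (\ref{run}) to the factors, starting from the
last. The sum in the proposition is then at most
$$\Bigl(1+\sum_{r\ge1}\theta^{r-1}\beta^r\Bigr)Y(S)\le34\,Y(S).$$
For $\theta\ge1/2$ use decreasing words, with $1-\theta$ in place of $\theta$.
\end{proof}

\begin{prop}\label{deriv}
$\displaystyle\Bigl|\frac d{d\lambda}\,\frac{\tau(\log\zeta)}Z\Bigr|\le35000\,n.$
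\end{prop}

\begin{proof}
In noncommuting variables, $\log(e^{X_1}\cdots e^{X_n})$ is a Lie series by the
Baker--Campbell--Hausdorff theorem. Its part
$\sum_wc(w)X_{w_1}\cdots X_{w_k}$ without repeated letters is a sum of
multihomogeneous components, and hence a Lie polynomial. By the
Dynkin--Specht--Wever theorem, a Lie polynomial is unchanged when each monomial
of degree $k$ is replaced by $1/k$ times its left-nested commutator. See
\cite[Chs.~1 and 3]{Reu} for both theorems. Products of the $\chi_x$ with a
repeated letter vanish, so
$$\log\zeta=\sum_w\frac{c(w)}{|w|}\,
[\cdots[\chi_{w_1},\chi_{w_2}],\ldots,\chi_{w_k}].$$

The coefficients are well known (cf.\ \cite{Sol}). Expand
$\log(1+\eta)=\int_0^1\sum_{r\ge1}(-\theta)^{r-1}\eta^r\,d\theta$, with $\eta$ the
sum of all nonempty increasing words. A word must be cut at each descent and may
be cut at each ascent, so $c(w)=(-1)^{\des w}\int_0^1\omega(w)\,d\theta$.

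By (\ref{comm}), only words $w$ for which $w_2\cdots w_k$ grows from $\{w_1\}$
contribute. Summing over these,
$$\frac{\tau(\log\zeta)}Z=\sum_w\pm\frac{c(w)}{|w|}\,\frac{Y(w)}Z,$$
with signs independent of $\lambda$. The derivative of $Y(w)/Z$ is
$(\oM-\oM(w))Y(w)/Z$. It therefore suffices to show, for each $\theta$, that
\begin{equation}\label{goal}
\sum_w\omega(w)\,Y(w)\,|\oM(w)-\oM|\le35000\,nZ.
\end{equation}

By Proposition \ref{step},
$$|\oM(w)-\oM|\le1+\sum_{w=w_1vxv'}\bigl|\oM(w_1vx)-\oM(w_1v)\bigr|,$$
where $x$ is a letter and $v,v'$ are possibly empty words. By Proposition
\ref{grow}, the term $1$ contributes at most $34\sum_{w_1}Y(\{w_1\})\le34\,nZ$ to
(\ref{goal}). In the other terms use $\omega(w)\le\omega(v)\omega(v')$. Sum first
over $v'$ by Proposition \ref{grow}, then over $x$ by Proposition \ref{step},
then over $v$ by Proposition \ref{grow}, and finally over $w_1$. The result is at
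most $34\cdot30\cdot34\,nZ$. Since $34+30\cdot34^2<35000$, this proves
(\ref{goal}).
\end{proof}

\begin{prop}\label{euler}
We have
$$\frac{\tau(\log\zeta)}Z=\lambda(\oM-1)-1+\frac\varepsilon Z,
\quad\mbox{ where }\quad
\Bigl|\frac d{d\lambda}\,\frac\varepsilon Z\Bigr|\le n+\oM.$$
\end{prop}

\begin{proof}
Put $t=z\zeta$, so that $G=t/(1-t)$ and $\log\zeta=\lambda+\log t$. The identity
$$\frac{t^2\log t}{(1-t)^2}=-\frac t{1-t}
+\int_0^1\frac{(1-\theta)\,t}{1-\theta+\theta t}\,d\theta$$
holds for real $0<t<1$. It therefore holds for our $t$, which is $z$ plus a
nilpotent element. Now $G$ commutes with $\log\zeta$, and
$G(\emptyset,P)=Z$, $G^2(\emptyset,P)=(\oM-1)Z$. This gives the formula, with
$\varepsilon$ the value of the integral at $(\emptyset,P)$.

The integrand is $z\zeta/(1-\xi\zeta)$, where $\xi=-\theta z/(1-\theta)\le0$.
Reading (\ref{Z}) as an identity of rational functions, we find
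$$\varepsilon=\sum_{i=0}^dh_i\int_0^1\frac{z\,\xi^i}{(1-\xi)^{n+1}}\,d\theta.$$
Each of these integrands is at most $1$ in absolute value. Its logarithmic
derivative with respect to $\log z$ is $1+i+(n+1)\xi/(1-\xi)$, which lies in
$[-n,n]$. Hence $|\varepsilon|\le h(1)$ and $|d\varepsilon/d\lambda|\le n\,h(1)$.

Recall that $h(1)$ is the number of linear extensions of $P$. Applying the second
inequality of Proposition \ref{ideals} $n$ times gives
$h(1)Z_\emptyset\le0.9^nZ$. As $Z_\emptyset>0.9$, we have $h(1)\le Z$. The bound
now follows from $dZ/d\lambda=-\oM Z$.
\end{proof}

\section{Proof of Theorem 1}

Differentiating the identity of Proposition \ref{euler} gives
$$\lambda\Var M=\oM-1+\frac d{d\lambda}\,\frac\varepsilon Z
-\frac d{d\lambda}\,\frac{\tau(\log\zeta)}Z.$$
By (\ref{Z}), $\oM\le n+(n+1)z/(1-z)\le3n$. So Propositions \ref{deriv} and
\ref{euler} yield $\lambda\Var M\le35007\,n$. Since $\lambda\ge2/3$, the
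hypothesis (\ref{V}) holds for every poset, with $V=60000$.

Propositions \ref{window} and \ref{turns} therefore apply, with absolute
constants. We have $c_i=e_{i+2}$, and $\mu+1\le\oK\le\mu+2$ because $\oK-2$ is
the average length of a chain when the empty chain is counted too. With $C$
sufficiently large, Proposition \ref{window} gives part (i) and Proposition
\ref{turns} gives part (ii). \hfill$\Box$

\end{document}
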